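\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HSI}{\mathsf{HSI}}
\newcommand{\Eq}{\mathsf{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Axiomatizing high school algebra]{The identities of high school algebra\\ have no basis in finitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the identities of the positive integers with $1$, addition, multiplication and exponentiation. Wilkie showed that they do not all follow from Tarski's high school identities, and Gurevi\v{c} showed that they have no finite basis. These results leave room for an infinite basis in a bounded number of variables, or with bounded nesting of exponentiation. We prove that no such basis exists. For each $k$, every basis contains an identity with at least $k$ variables in which exponentiation is nested at least $k$ times in the bases and at least $k$ times in the exponents. The witnessing identities are explicit, and our lower bounds for them are exact. We also obtain finite countermodels, and the same theorem for the language with $0$ and the language without $1$. As an application, isomorphism of simple types with sums cannot be axiomatized in finitely many variables.
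\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equational theory of the algebra $\mathbf N=\langle\N;1,+,\cdot,\uparrow\rangle$, where $\N$ is the set of positive integers and $s\uparrow t$ is written $s^t$. An identity is \emph{valid} if it holds in $\mathbf N$, and a \emph{basis} is a set of valid identities from which all the others follow. We ask whether there is a basis, possibly infinite, whose members use a bounded number of variables or nest exponentiation a bounded number of times. Both answers turn out to be negative.

We begin by fixing the measures involved. For a term $t$, let $\var(t)$ be the number of distinct variables in $t$. A downward path in the tree of $t$ can leave a power either through its base or through its exponent. The \emph{height} $\hgt(t)$ is the largest number of exponents entered by such a path. The \emph{base depth} $\bd(t)$ is the largest number of bases entered by a downward path, starting at any node, that enters no exponent. Thus $(x^y+1)^z$ has base depth $2$ and height $1$, while $x^{y^z}$ has base depth $1$ and height $2$. Polynomials always stand for terms without $\uparrow$.

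Tarski's \emph{high school identities} $\HSI$ are the commutative and associative laws for $+$ and $\cdot$, the distributive law, $x\cdot1\approx x$, and
\[
1^x\approx 1,\quad x^1\approx x,\quad x^{y+z}\approx x^yx^z,\quad (xy)^z\approx x^zy^z,\quad (x^y)^z\approx x^{yz}.
\]
Tarski asked whether they form a basis; see \cite{BL,BY} for the history. The set of valid identities is decidable \cite{Mac}, and $\HSI$ proves those in which all bases are variables or numerals \cite{HR}. Wilkie \cite{Wil} nevertheless answered the question negatively. His example uses the polynomials
\begin{equation}\label{eq:poly}
\begin{gathered}
P=1+z+z^2,\qquad Q=1+z,\qquad q=1-z+z^2,\\
A=qP=1+z^2+z^4,\qquad B=qQ=1+z^3,
\end{gathered}
\end{equation}
and is an instance of
\begin{equation}\label{eq:wilkie}
(A^x+B^x)^y\,(P^y+Q^y)^x\approx(A^y+B^y)^x\,(P^x+Q^x)^y.
\end{equation}
This identity moves the function $q^{xy}$ from one factor to the other, although $q$ is not a term. Gurevi\v{c} gave a finite countermodel \cite{Gu85} and later proved that $\mathbf N$ has no finite basis \cite{Gu90}. His theorem was carried over to the language with $0$ by Di Cosmo and Dufour \cite{DD}, and to isomorphisms of types by Fiore, Di Cosmo and Balat \cite{FDB}.

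Gurevi\v{c}'s identities are obtained by letting the degrees of the polynomials in \eqref{eq:wilkie} grow. Each has one variable, base depth $2$ and height $2$. They are therefore compatible with a basis consisting of all valid identities in three variables, or of $\HSI$ and all identities of the form \eqref{eq:wilkie} with polynomial entries. Excluding every bound on the number of variables is a stronger statement than excluding a finite basis; for relation algebras, it is the step from Monk's theorem \cite{Monk} to J\'onsson's \cite{Jon}. To our knowledge, the question has remained open for $\mathbf N$.

Our main result (Theorem~\ref{thm:main}) provides valid identities $\Eq_{n,h}$, for $n,h\ge0$, with $n+h+3$ variables, base depth $n+2$ and height $h+1$. Every set of valid identities that proves $\Eq_{n,h}$ has a member that is at least as large in all three measures at once.

The idea is to bury the factor $q$ deep inside a term. We arrange that the terms defining the common value of the two sides fall into two classes, according to which factor absorbs $q$. A derivation must pass from one class to the other in a single step. An axiom cannot inspect the terms substituted for its variables, and we show that the axiom used at that step must itself display all the layers around $q$.

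Section~\ref{sec:prel} sets up a reduction of terms and a factorization of term functions. Section~\ref{sec:quad} isolates the critical step of a derivation. Section~\ref{sec:base} deals with nesting in the bases, which already settles the question about variables. Section~\ref{sec:exp} adds nesting in the exponents and completes the proof. Section~\ref{sec:rel} treats related theories, and Section~\ref{sec:conc} sums up.

\section{Preliminaries on terms and functions}\label{sec:prel}

\subsection{Terms}

We follow \cite{BS} for equational logic. It is convenient to treat the \emph{numerals} $1,2,3,\dots$, which abbreviate sums of $1$'s, as constants. The function defined by a term $t$ is written $[t]$ and called a \emph{term function}. We omit the brackets for terms named by capital letters.

\begin{definition}
The \emph{reduct} $t^\circ$ of a term $t$ is computed from the leaves upwards by the following rules. An operation applied to two numerals is replaced by the numeral for its value. Each of $1\cdot s$, $s\cdot1$ and $s^1$ is replaced by $s$, and $1^s$ is replaced by $1$. A term $t$ is \emph{reduced} if $t^\circ=t$.
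\end{definition}

Clearly $[t^\circ]=[t]$. Neither reduction nor the substitution of numerals for variables increases $\var$, $\bd$ or $\hgt$.

\begin{lemma}\label{lem:red}
Let $t$ be reduced.
\begin{enumerate}
\item[(i)] If all variables take values $\ge2$, then $t$ has value $\ge2$ unless $t=1$, and every proper subterm of $t$ has a smaller value than $t$.
\item[(ii)] The function $[t]$ depends on every variable of $t$. In particular, $[t]$ is constant only if $t$ is a numeral.
\item[(iii)] Suppose that $[t]$ is bounded by a polynomial in $z$ when the other variables equal $2$. If a subterm $s$ of $t$ contains $z$, then $[s]\le[t]$ at all positive integer arguments.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows by induction, since $1$ is never a factor, a base or an exponent in $t$. It shows that $[t]\ge v$ at arguments $\ge2$ for each variable $v$ of $t$, which gives (ii). It also shows that $[t]\ge2^z$ at such arguments if $z$ occurs in an exponent. Hence, in (iii), the path from $t$ to $s$ passes only through summands, factors and bases, and the inequality follows.
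\end{proof}

\subsection{Functions}

Fix variables $v_1,\dots,v_m$, including all those that occur in the argument at hand. Term functions are positive real-analytic functions on $\R_{>0}^m$, and the real-analytic functions on this set form an integral domain.

\begin{lemma}[cf.~\cite{Mac}]\label{lem:real}
An integer linear combination of term functions that vanishes on $\N^m$ vanishes on $\R_{>0}^m$. In particular, $s\approx t$ is valid if and only if $[s]=[t]$ on $\R_{>0}^m$.
\end{lemma}

\begin{proof}
Give positive real values to all variables but one. The combination becomes a logarithmico-exponential function, so by Hardy's theorem \cite{Har} it is eventually zero if it has arbitrarily large zeros. In that case it is identically zero, by analyticity. Apply this to each variable in turn.
\end{proof}

We now embed the term functions in a polynomial ring. The construction and the independence result below are essentially Wilkie's \cite{Wil}; we include a proof of the form that we need.

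Let $Y_0=\{v_1,\dots,v_m\}$. Suppose that $Y_k\supseteq Y_0$ is a set of positive analytic functions that is algebraically independent over $\R$. A \emph{prime} of the polynomial ring $\Z[Y_k]$ is an irreducible element that is positive on $\R_{>0}^m$ and does not belong to $Y_k\setminus Y_0$. Prime numbers, variables, and $P,Q,q$ are examples. \emph{Monomials} have coefficient $1$, and $1$ counts as a monomial. Let $Y_{k+1}$ consist of the variables and the functions $p^\mu$, one for each pair of a prime $p$ of $\Z[Y_k]$ and a monomial $\mu\ne1$ in $Y_k$.

\begin{proposition}\label{prop:ind}
The family $Y_{k+1}$ is algebraically independent over $\R$. Thus the construction can be iterated, and gives a chain $Y_0\subseteq Y_1\subseteq\cdots$.
\end{proposition}

\begin{proof}
We use Ax's theorem \cite[Thm.~3]{Ax}: if real-analytic functions $f_1,\dots,f_r$ on $\R_{>0}^m$ are $\Q$-linearly independent modulo constants, then
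\[
\operatorname{trdeg}_{\R}\R(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})\ \ge\ r+\operatorname{rank}(\partial f_i/\partial v_j).
\]
Let $\Pi$ be the set of non-constant primes of $\Z[Y_k]$, and let $Z$ be $Y_k$ or $Y_{k+1}$. We first establish the following.

\smallskip
$(*)$ \emph{If the logarithms of the members of $Z\setminus Y_0$ and of $\Pi$ are $\Q$-linearly independent modulo constants, then $Z$ together with the functions $\log p$ $(p\in\Pi)$ is algebraically independent over $\R$.}
\smallskip

Take finite sets $Z'\subseteq Z\setminus Y_0$ and $Y_0\subseteq\Pi'\subseteq\Pi$. Enlarge them so that, for each $p^\mu\in Z'$, the prime $p$ is constant or in $\Pi'$, and so that all these $\mu$ and all members of $\Pi'$ are polynomials in $Y_0\cup Z'$. The sets remain finite, because each $p^\mu$ refers only to earlier stages. Apply Ax's theorem to the $r=|Z'|+|\Pi'|$ logarithms of their members. The rank is $m$, since every $\log v_i$ is present. As $\log(p^\mu)=\mu\log p$, these logarithms and their exponentials lie in the field generated over $\R$ by $Y_0$, $Z'$ and the $\log p$ with $p\in\Pi'$. These $r+m$ generators are therefore algebraically independent, and $(*)$ follows.

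For $Z=Y_k$, the hypothesis of $(*)$ holds by unique factorization in $\Q[Y_k]$. Hence $Y_k$ and the $\log p$ $(p\in\Pi)$ are algebraically independent. For $Z=Y_{k+1}$, a linear relation modulo constants says that a finite sum $\sum_p c_p\log p$ is constant. Here $c_p\in\Q[Y_k]$, and $c_p$ has no constant term when $p$ is a prime number. The independence just obtained gives $c_p=0$ for $p\in\Pi$. The remaining $c_p$ vanish, monomial by monomial, because logarithms of prime numbers are $\Q$-linearly independent. So $(*)$ applies to $Y_{k+1}$.
\end{proof}

Put $Y=\bigcup_kY_k$, and call its members \emph{indeterminates}.

\begin{lemma}\label{lem:fac}
Let $f\in\Z[Y]$ be positive on $\R_{>0}^m$.
\begin{enumerate}
\item[(i)] Up to order, $f$ has a unique expression $f=p_1^{\nu_1}\cdots p_r^{\nu_r}$ with primes $p_i$, not necessarily distinct, and monomials $\nu_i$. We call it the \emph{factorization} of $f$.
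\item[(ii)] If $g=\mu_1+\dots+\mu_s$ is a non-empty sum of monomials, then $f^g$ has the factorization $\prod_{i,j}p_i^{\nu_i\mu_j}$.
\item[(iii)] Every term function is a non-empty sum of monomials, possibly with repetitions.
\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible factors of $f$ have no zero on the connected set $\R_{>0}^m$, so they can be chosen positive. Each is then a prime $p=p^1$ or an indeterminate $p^\mu$, and it determines its pair. This gives (i), and (ii) follows. By (ii), $f^\mu$ is a monomial whenever $\mu\ne1$ is a monomial. Hence $f^g$ is $f^c$ times a monomial, where $c$ is the constant term of $g$, and (iii) follows by induction on terms.
\end{proof}

In particular, a term whose function is a monomial is not a sum.

\section{Wilkie quadruples}\label{sec:quad}

The next lemma reads off the outermost operation of a reduced term from its function. Throughout, $q$ is the polynomial of \eqref{eq:poly} in some variable.

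\begin{lemma}\label{lem:shape}
Let $t$ be a reduced term.
\begin{enumerate}
\item[(i)] Suppose that $t=r^s$ and that the primes in the factorization $\prod_ip_i^{\nu_i}$ of $[t]$ are distinct. Then $[s]$ is a monomial $\mu\neq1$ dividing every $\nu_i$, and $[r]=\prod_ip_i^{\nu_i/\mu}$.
\item[(ii)] If $[t]$ is a variable, then $t$ is that variable.
\item[(iii)] For no monomial $\kappa$ is $[t]=q^\kappa$.
\item[(iv)] If $[t]$ is $p^\nu$ or $q^\kappa p^\nu$, with a prime $p\ne q$ and monomials $\kappa,\nu\ne1$, then $t$ is a power.
\item[(v)] Let $[t]=e\cdot(y_1+y_2)$, where $y_1,y_2$ are distinct indeterminates, and $e=1$ or $e=q^\kappa$ for a monomial $\kappa\ne1$. Then $t$ is the sum of two terms with functions $ey_1$ and $ey_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $r\ne1$, some prime occurs in $[r]$. By Lemma~\ref{lem:fac}(ii), it occurs in $[t]$ at least once for each monomial summand of $[s]$. So there is just one summand, and it is not $1$ because $s\ne1$.

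(ii) The factorization of a variable $v$ is $v^1$. Thus $t$ is not a numeral, a sum or a product, and by (i) it is not a power.

(iii) Take a shortest counterexample. As $q$ has a negative coefficient, $\kappa\ne1$. Then $[t]$ is an indeterminate other than a variable, so $t$ can only be a power. By (i), its base is a shorter counterexample.

For (iv) and (v), note that $y_1+y_2$ is a prime. If $t$ were a product, it would split the factorization of $[t]$ into two non-empty parts. One of them would be $q^\kappa$, contrary to (iii). In (iv), $[t]$ is a monomial other than $1$ or a variable, so $t$ must be a power. In (v), $t$ is not a power by (i), so it is a sum, and $[t]$ has exactly two monomial summands.
\end{proof}

\begin{definition}\label{def:quad}
Four terms $(F,G,F',G')$ form a \emph{Wilkie quadruple} if their functions satisfy
\[
G'=p^{g},\qquad G=(p')^{g'},\qquad F=q^MG',\qquad F'=q^MG,
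\]
where $q,p,p'$ are distinct primes, $g,g'$ are distinct indeterminates, and $M\ne1$ is a monomial. The \emph{identity of the quadruple} is the valid identity $FG\approx F'G'$. A reduced term is \emph{left} if it is a product of two terms with functions $F$ and $G$, in either order. It is \emph{right} if the same holds with $F'$ and $G'$.
\end{definition}

For example, \eqref{eq:wilkie} is the identity of a Wilkie quadruple with $M=xy$.

\begin{lemma}\label{lem:lr}
Every reduced term with function $FG$ is either left or right, and not both.
\end{lemma}

\begin{proof}
The function $FG=q^Mp^g(p')^{g'}$ is a product of three indeterminates, so the term is not a numeral, a variable or a sum. It is not a power, by Lemma~\ref{lem:shape}(i), since $g$ and $g'$ have no common divisor. Hence it is a product. By Lemma~\ref{lem:shape}(iii), $q^M$ is grouped with exactly one of the other two indeterminates.
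\end{proof}

\begin{definition}
A \emph{switch} for a Wilkie quadruple is a triple $(\phi,\psi,\sigma)$ such that:
\begin{enumerate}
\item[(a)] $\phi$ and $\psi$ are reduced and $\phi\approx\psi$ is valid;
\item[(b)] $\sigma$ substitutes, for their variables, reduced terms that are not numerals;
\item[(c)] $\sigma\phi$ is left and $\sigma\psi$ is right.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:red}(ii), the terms $\phi$ and $\psi$ of a switch have the same variables. So each $\sigma u$ is a subterm of both $\sigma\phi$ and $\sigma\psi$. Neither $\phi$ nor $\psi$ is a variable, since otherwise $\phi=\psi$ by Lemma~\ref{lem:shape}(ii). We identify the nodes of $\phi$ with the corresponding nodes of $\sigma\phi$, and say that a variable of $\phi$ \emph{sits} at the nodes where it occurs; likewise for $\psi$.

\begin{proposition}\label{prop:switch}
Let $\Sigma$ be a set of valid identities that proves the identity of a Wilkie quadruple. Then the quadruple has a switch $(\phi,\psi,\sigma)$ in which $\phi\approx\psi$ is obtained from a member of $\Sigma$, or its converse, by substituting numerals for some variables and reducing.
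\end{proposition}

\begin{proof}
There is a sequence of terms from $FG$ to $F'G'$ in which each step has the form $C[\tau\phi_0]\to C[\tau\psi_0]$. Here $C$ is a context with one hole, $\tau$ is a substitution, and $\phi_0\approx\psi_0$ or its converse belongs to $\Sigma$. All these terms have the same function. The first has a left reduct and the last has a right reduct. By Lemma~\ref{lem:lr}, some step leads from a term with a left reduct to one with a right reduct. Fix such a step.

Whenever $(\tau u)^\circ$ is a numeral, substitute it for $u$ in $\phi_0$ and $\psi_0$. Let $\phi,\psi$ be the reducts of the resulting terms, and put $\sigma u=(\tau u)^\circ$ for the other variables. The reduction rules inspect an argument only to see whether it is a numeral, and which one. Therefore $(\tau\phi_0)^\circ=\sigma\phi$ and $(\tau\psi_0)^\circ=\sigma\psi$.

These two terms have the same function. If one were a numeral, they would be equal, and the step would not change the reduct. So neither is a numeral. Treating the hole as a fresh variable, we see that the reducts before and after the step are $C^\circ[\sigma\phi]$ and $C^\circ[\sigma\psi]$. If the hole were absent from $C^\circ$, or lay below its root, the functions of the two outermost factors would not change, and both reducts would be left. Hence $C^\circ$ is the hole, and $(\phi,\psi,\sigma)$ is a switch.
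\end{proof}

\section{Nesting in the bases}\label{sec:base}

Fix $n\ge0$ and distinct variables $z,x_1,\dots,x_n,x,y$. Write $X_j=x_1\cdots x_j$ and $X=X_n$, with $X_0=1$. Define
\[
T_0=A,\quad T_j=T_{j-1}^{\,x_j}+B^{X_j},\qquad\quad U_0=P,\quad U_j=U_{j-1}^{\,x_j}+Q^{X_j}.
\]
By induction, $T_j=q^{X_j}U_j$ as functions. Moreover, each $U_j$ is a prime, and for $j\ge1$ it is a sum of two distinct indeterminates. It follows that
\begin{align*}
F&=(T_n^{\,x}+B^{Xx})^y, & G&=(U_n^{\,y}+Q^{Xy})^x,\\
F'&=(T_n^{\,y}+B^{Xy})^x, & G'&=(U_n^{\,x}+Q^{Xx})^y
\end{align*}
form a Wilkie quadruple, with $M=Xxy$. We denote it by $W_{n,0}$ and its identity by $\Eq_{n,0}$. Thus $\Eq_{0,0}$ is \eqref{eq:wilkie}.

\begin{lemma}\label{lem:tower}
Write $x_{n+1}=x$. In a left term for $W_{n,0}$, the factor with function $F$ is, up to the order of summands,
\[
\Big(\big(\cdots\big((a^{x_1}+b_1)^{x_2}+b_2\big)\cdots\big)^{x_{n+1}}+b_{n+1}\Big)^{y},
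\]
where $[a]=A$ and $[b_j]=B^{x_1\cdots x_j}$. In a right term, the factor with function $F'$ has the same form with $x$ and $y$ exchanged. In either case, $a$ is the only occurrence, in the whole term, of a subterm with function $A$.
\end{lemma}

\begin{proof}
We treat left terms, the other case being symmetric. We have $F=q^{Xxy}p^y$ with $p=U_n^{\,x}+Q^{Xx}$. By items (iv), (i) and (ii) of Lemma~\ref{lem:shape}, a reduced term for $F$ is a power whose exponent is the variable $y$ and whose base has function $q^{Xx}p$. By item (v), this base is a sum of terms for $T_n^{\,x}$ and $B^{Xx}$. As $T_n^{\,x}=q^{Xx}U_n^{\,x}$, the same two steps can be repeated until we reach $T_0=A$.

For the last claim, observe that the subterms above $a$ involve variables other than $z$, and that the displayed exponents do not involve $z$. Proper subterms of $a$ are excluded by Lemma~\ref{lem:red}(i). All other subterms lie in some $b_j$ or in the factor with function $G$. These terms define polynomials in $z$ when the other variables are fixed in $\N$, and the degree is at most $3$ when the other variables equal $1$. Since $A$ has degree $4$, Lemma~\ref{lem:red}(iii) shows that they have no subterm with function $A$.
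\end{proof}

\begin{proposition}\label{prop:tower}
If $(\phi,\psi,\sigma)$ is a switch for $W_{n,0}$, then $\var(\phi)\ge n+3$, $\bd(\phi)\ge n+2$ and $\hgt(\phi)\ge1$.
\end{proposition}

\begin{proof}
In each of $\sigma\phi$ and $\sigma\psi$, call the path from the root to $a$, endpoints included, the \emph{spine}. We claim that no variable of $\phi$ sits on the spine.

Suppose that $u$ does. Then $\sigma u$ has a subterm with function $A$. By Lemma~\ref{lem:tower}, $u$ occurs exactly once in $\phi$ and exactly once in $\psi$, and it sits on both spines, though not at either root. Strictly between the root and the node with function $T_n$, the two spines carry the functions
\[
F,\quad T_n^{\,x}+B^{Xx},\quad T_n^{\,x}\qquad\text{and}\qquad F',\quad T_n^{\,y}+B^{Xy},\quad T_n^{\,y},
\]
respectively. None of these occurs on the opposite spine. So, in both terms, $u$ sits at or below the node with function $T_n$.

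The exponents attached to the spine above $u$ are therefore variables of $\phi$ or $\psi$, which $\sigma$ sends to the variables shown in Lemma~\ref{lem:tower}. Give the value $2$ to every variable $w$ with $\sigma w=y$, and the value $1$ to all remaining variables except $u$. Then $\phi$ and $\psi$ become polynomials in $u$ of the forms
\[
c\,(u+k)^2\qquad\text{and}\qquad c'\big((u+k')^2+l\big),
\]
with integers $c,c',l\ge1$ and $k,k'\ge0$. The first has a real root and the second has none. This contradicts the validity of $\phi\approx\psi$, and proves the claim.

Hence the whole spine belongs to $\phi$, which gives the bounds on $\bd$ and $\hgt$. The $n+2$ exponents attached to it are variables of $\phi$ with the distinct images $x_1,\dots,x_n,x,y$. The subterm of $\phi$ at the node $a$ contains a further variable, whose image involves $z$.
\end{proof}

\begin{theorem}\label{thm:var}
For every $k\ge2$, there is a valid identity in $k+1$ variables that does not follow from the valid identities in at most $k$ variables. In particular, $\mathbf N$ has no basis in finitely many variables.
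\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:switch} and~\ref{prop:tower} to $\Eq_{k-2,0}$.
\end{proof}

\section{Nesting in the exponents}\label{sec:exp}

The validity of \eqref{eq:wilkie} depends on the equation $xy=yx$ between exponents. It survives if we use any other pair of equal products there (compare the generalized identities of \cite{FDB}). We shall use the identity of an earlier quadruple.

Let $W=(F,G,F',G')$ be a Wilkie quadruple, whose variables we call \emph{old}. Take the polynomials \eqref{eq:poly} in a new variable $z$, and let $W_+$ consist of
\begin{align*}
F_+&=(A^{F}+B^{F})^{G}, & G_+&=(P^{F'}+Q^{F'})^{G'},\\
F'_+&=(A^{F'}+B^{F'})^{G'}, & G'_+&=(P^{F}+Q^{F})^{G}.
\end{align*}
The functions $F,F'$ are distinct monomials, $G,G'$ are distinct indeterminates, and $FG=F'G'$. Hence $W_+$ is a Wilkie quadruple, with the primes $q(z)$, $P^F+Q^F$ and $P^{F'}+Q^{F'}$, and the monomial $FG$.

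\begin{lemma}\label{lem:plus}
Up to the order of summands and factors, the left and the right terms for $W_+$ have the respective forms
\[
(a^{f_1}+b^{f_2})^{e}\,(c^{f_3}+d^{f_4})^{e'}\qquad\text{and}\qquad(c^{f_1}+d^{f_2})^{e}\,(a^{f_3}+b^{f_4})^{e'},
\]
where $a,b,c,d$ have functions $A,B,P,Q$, and
\[
[f_1]=[f_2]=F,\qquad[f_3]=[f_4]=F',\qquad[e]=G,\qquad[e']=G'.
\]
\end{lemma}

\begin{proof}
Items (iv), (i) and (v) of Lemma~\ref{lem:shape} give the outer powers and the sums. It remains to show that a reduced term with function $R^H$, where $R\in\{A,B,P,Q\}$ and $H\in\{F,F'\}$, is a power with base $R$ and exponent $H$.

By Definition~\ref{def:quad}, $H=y_1y_2$ for two indeterminates, and by Lemma~\ref{lem:shape}(iii) one of them, say $y_1$, is not a term function. By items (iv) and (i) of that lemma, the term is a power whose exponent has a function $\mu\ne1$ dividing $H$, and whose base has function $R^{H/\mu}$. Certainly $\mu\ne y_1$. If $\mu=y_2$, the base has function $R^{y_1}$. By the same argument it is then a power whose exponent has function $y_1$, which is impossible. So $\mu=H$.
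\end{proof}

\begin{proposition}\label{prop:plus}
If $(\phi,\psi,\sigma)$ is a switch for $W_+$, then $W$ has a switch $(\phi_1,\psi_1,\sigma)$ with
\[
\var(\phi)\ge\var(\phi_1)+1,\qquad\bd(\phi)\ge\bd(\phi_1),\qquad\hgt(\phi)\ge\hgt(\phi_1)+1.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:plus}, exactly eight proper subterms of $\sigma\phi$ involve both $z$ and an old variable. Their functions are
\[
A^F,\quad B^F,\quad A^F+B^F,\quad F_+,\quad P^{F'},\quad Q^{F'},\quad P^{F'}+Q^{F'},\quad G_+.
\]
The corresponding list for $\sigma\psi$ is
\[
A^{F'},\quad B^{F'},\quad A^{F'}+B^{F'},\quad F'_+,\quad P^{F},\quad Q^{F},\quad P^{F}+Q^{F},\quad G'_+.
\]
Comparing factorizations, we see that the lists are disjoint and do not contain $F_+G_+$. Each $\sigma u$ is a subterm of both terms, so no variable sits at one of these nodes. Thus, up to order,
\[
\phi=(\alpha^{\xi_1}+\beta^{\xi_2})^{\eta}(\gamma^{\xi_3}+\delta^{\xi_4})^{\eta'},\qquad
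\psi=(\tilde\gamma^{\zeta_1}+\tilde\delta^{\zeta_2})^{\theta}(\tilde\alpha^{\zeta_3}+\tilde\beta^{\zeta_4})^{\theta'},
\]
where $\sigma$ sends the parts to the corresponding parts in Lemma~\ref{lem:plus}.

Since no $\sigma u$ is constant, the variables are of two disjoint kinds. Those in the displayed bases have images involving only $z$, and those in the displayed exponents have images involving only old variables. After renaming, we may assume that $z$ does not occur in $\phi\approx\psi$. Substituting $\sigma u$ for each $u$ of the first kind yields the valid identity
\begin{equation}\label{eq:back}
(A^{\xi_1}+B^{\xi_2})^{\eta}(P^{\xi_3}+Q^{\xi_4})^{\eta'}\approx(P^{\zeta_1}+Q^{\zeta_2})^{\theta}(A^{\zeta_3}+B^{\zeta_4})^{\theta'}.
\end{equation}

Give arbitrary values in $\N$ to the variables of the second kind, so that \eqref{eq:back} becomes an equality of polynomials in $z$. Let $\omega=e^{i\pi/3}$, a simple root of $q$. We have $|P(\omega)|=2$ and $|Q(\omega)|=\sqrt3$. Hence, for $k,l\in\N$, the polynomial $P^k+Q^l$ does not vanish at $\omega$, and $A^k+B^l=q^kP^k+q^lQ^l$ vanishes there to order exactly $\min(k,l)$. Comparing orders in \eqref{eq:back} gives
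\[
\min(\xi_1,\xi_2)\cdot\eta=\min(\zeta_3,\zeta_4)\cdot\theta'.
\]
Therefore the product of the four functions $[\xi_i\eta]-[\zeta_j\theta']$, for $i\in\{1,2\}$ and $j\in\{3,4\}$, vanishes at all positive integer arguments. By Lemma~\ref{lem:real} it is the zero analytic function, so one of its factors is zero.

For these $i$ and $j$, put $\phi_1=\xi_i\cdot\eta$ and $\psi_1=\zeta_j\cdot\theta'$. These terms are reduced, and $\phi_1\approx\psi_1$ is valid. The factors of $\sigma\phi_1$ have functions $F,G$, and those of $\sigma\psi_1$ have functions $F',G'$. So $(\phi_1,\psi_1,\sigma)$ is a switch for $W$. Both $\xi_i$ and $\eta$ are exponents in $\phi$, and $\phi$ also contains a variable of the first kind. The inequalities follow.
\end{proof}

Starting from the quadruples of Section~\ref{sec:base}, define $W_{n,h+1}=(W_{n,h})_+$, and let $\Eq_{n,h}$ be the identity of $W_{n,h}$. By inspection, both sides of $\Eq_{n,h}$ have $n+h+3$ variables, base depth $n+2$ and height $h+1$. The bounds in our main result are thus attained by $\Eq_{n,h}$ itself.

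\begin{theorem}\label{thm:main}
Let $n,h\ge0$, and let $\Sigma$ be any set of valid identities that proves $\Eq_{n,h}$. Then some member of $\Sigma$ has a side $t$ with
\begin{equation}\label{eq:bounds}
\var(t)\ge n+h+3,\qquad\bd(t)\ge n+2,\qquad\hgt(t)\ge h+1.
\end{equation}
Consequently, for each $k$, every basis of $\mathbf N$ contains an identity with a side whose number of variables, base depth and height are all at least $k$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:switch} gives a switch $(\phi,\psi,\sigma)$ for $W_{n,h}$, where $\phi$ comes from a side $t$ of a member of $\Sigma$ by substituting numerals and reducing. Applying Proposition~\ref{prop:plus} $h$ times and then Proposition~\ref{prop:tower}, we find that $\phi$ satisfies \eqref{eq:bounds}. Hence so does $t$.
\end{proof}

As with Wilkie's identity \cite{Gu85}, underivability is witnessed by finite algebras.

\begin{corollary}
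For all $n,h\ge0$, there is a finite algebra that refutes $\Eq_{n,h}$ and satisfies every valid identity in which neither side satisfies \eqref{eq:bounds}.
\end{corollary}

\begin{proof}
Let $\Sigma$ be this set of identities; it proves $t\approx t^\circ$ for all $t$. Consider the terms in the variables of $\Eq_{n,h}$. Write $\|t\|$ for the value of $t$ when all variables equal $2$, and let $K$ be this value for the sides of $\Eq_{n,h}$. Put $s\sim t$ if $\Sigma$ proves $s\approx t$, or if both $\|s\|$ and $\|t\|$ exceed $K$. This is an equivalence relation.

It is also a congruence. Indeed, an operation with an argument of value above $K$ returns a value above $K$, except for a power $r^s$ with $\|r\|=1$. In that case $r^\circ=1$, so $\Sigma$ proves $r^s\approx1$ for every $s$.

By Lemma~\ref{lem:red}(i), only finitely many reduced terms have $\|t\|\le K$, so the quotient is finite. It satisfies $\Sigma$, and by Theorem~\ref{thm:main} it separates the sides of $\Eq_{n,h}$.
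\end{proof}

\begin{corollary}
For $n\ge1$, the identity $\Eq_{n,0}$ does not follow from $\HSI$ together with all $\Eq_{k,0}$, $k\ne n$. Hence there are $2^{\aleph_0}$ equational theories between that of $\HSI$ and that of $\mathbf N$.
\end{corollary}

\begin{proof}
Otherwise, one of these identities would yield a switch for $W_{n,0}$ as in Proposition~\ref{prop:switch}. The members of $\HSI$, and the $\Eq_{k,0}$ with $k<n$, have too few variables by Proposition~\ref{prop:tower}. Let $k>n$. When all variables equal $1$, the sides of $\Eq_{k,0}$ have value $(2k+5)^2$. Term functions are monotone on $\N$, so the sides of any substitution instance have at least this value. But a left term for $W_{n,0}$ has value $(2n+5)^2$ there.
\end{proof}

\section{Related equational theories}\label{sec:rel}

By Lemma~\ref{lem:real}, our results apply unchanged to the positive reals. They also withstand the usual changes of language. Let $\mathbf N_0$ be the algebra of non-negative integers in the language $\{0,1,+,\cdot,\uparrow\}$, with $0^0=1$.

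\begin{theorem}\label{thm:zero}
For each $k$, every equational basis of $\mathbf N_0$, and every equational basis of $\langle\N;+,\cdot,\uparrow\rangle$, contains an identity with a side whose number of variables, base depth and height are all at least $k$. Moreover, the first assertion of Theorem~\ref{thm:main} holds for every set $\Sigma$ of identities of $\mathbf N_0$.
\end{theorem}

\begin{proof}
The computations that establish $\Eq_{n,h}$ remain correct when variables take the value $0$, so $\Eq_{n,h}$ holds in $\mathbf N_0$. Admit $0$ as a numeral. Add reduction rules that replace $0+s$ and $s+0$ by $s$, replace $0\cdot s$, $s\cdot0$ and $0^s$ by $0$, and replace $s^0$ by $1$, whenever $s$ is reduced and not a numeral. These rules preserve values at positive arguments, and a reduced term is either $0$ or free of $0$. The proof of Proposition~\ref{prop:switch} now applies without change to any set of identities of $\mathbf N_0$, and produces a switch in the original sense. The proof of Theorem~\ref{thm:main} then applies as well.

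For the language without $1$, homogenize the polynomials \eqref{eq:poly} with one extra variable $w$. The equations $A=qP$ and $B=qQ$ persist, so $\Eq_{n,h}$ becomes a valid identity without $1$. Substituting $1$ for $w$ and using $\HSI$ recovers $\Eq_{n,h}$. Thus any basis of $\langle\N;+,\cdot,\uparrow\rangle$, together with $\HSI$, proves every $\Eq_{n,h}$. Apply Theorem~\ref{thm:main} with $n\ge1$, noting that no member of $\HSI$ has four variables.
\end{proof}

Finally, read terms as types of the simply typed $\lambda$-calculus, with $1$, $+$, $\cdot$ and $s^t$ standing for the unit, sum, product and function types. The pairs of isomorphic types form an equational theory containing $\HSI$. Interpreting types as finite sets shows that its identities hold in $\mathbf N$, or in $\mathbf N_0$ if the empty type is allowed. Fiore, Di Cosmo and Balat \cite{FDB} proved that this theory has no finite basis. Their key result is that, for all types with $a\cdot d\cong b\cdot c$,
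\begin{equation}\label{eq:fdb}
(a^x+b^x)^y\,(c^y+d^y)^x\cong(a^y+b^y)^x\,(c^x+d^x)^y.
\end{equation}

\begin{corollary}
Isomorphism of simple types with unit, product, function and sum types, with or without the empty type, has no equational basis with a bounded number of variables, and none of bounded base depth.
\end{corollary}

\begin{proof}
The identities $\HSI$ prove $AQ\approx BP$. Inductively, they prove
\[
T_jQ^{X_j}\approx(T_{j-1}Q^{X_{j-1}})^{x_j}+B^{X_j}Q^{X_j}\approx(B^{X_{j-1}}U_{j-1})^{x_j}+B^{X_j}Q^{X_j}\approx B^{X_j}U_j.
\]
So \eqref{eq:fdb} applies to $a=T_n$, $b=B^X$, $c=U_n$ and $d=Q^X$, and every $\Eq_{n,0}$ is an isomorphism. Now use Theorem~\ref{thm:main} or Theorem~\ref{thm:zero}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Gurevi\v{c}'s theorem shows that the polynomials in Wilkie's identity must be allowed to grow. Our results show that the surrounding pattern of exponentiations must grow too, in both directions, and the number of variables with it. Table~\ref{tab:sum} collects the measures that we have proved to be unbounded in every basis.

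\begin{table}[ht]
\begin{tabular}{l|c|c|c}
Theory & Variables & Base depth & Height\\ \hline
$\mathbf N$, or the positive reals & unbounded & unbounded & unbounded\\
$\mathbf N_0$ & unbounded & unbounded & unbounded\\
$\langle\N;+,\cdot,\uparrow\rangle$ & unbounded & unbounded & unbounded\\
Type isomorphisms with sums & unbounded & unbounded & not treated
\end{tabular}
\medskip
\caption{Requirements on an equational basis.}\label{tab:sum}
\end{table}

Two questions seem worth pursuing. We have found an infinite independent set of valid identities, but we do not know whether $\mathbf N$ has an independent basis. Also, our argument relies on $q$ not being a term function. Wilkie \cite{Wil} obtains a complete system by adding operation symbols for all such positive polynomials. It would be interesting to know whether some expansion of $\mathbf N$ by finitely many of them has a basis in finitely many variables.

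\end{document}
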